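\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{aspta}{Assumption A}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\tnorm}[1]{\mathopen{|\!|\!|}#1\mathclose{|\!|\!|}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A short proof of the local entropy bound for finite mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gassiat and van Handel proved that mixtures of $q$ translates of a smooth
density have local bracketing dimension of order $q$ in the Hellinger
metric. We give a short proof, with a smaller exponent. Their local
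geometry theorem is obtained by integrating against one explicit bounded
function. The entropy bounds then follow from an exact Taylor formula and
a covering of a finite-dimensional ball.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $f_0$ be a probability density on $\R^d$, write
$f_\theta(x)=f_0(x-\theta)$, and let $\mathcal{M}_q$ consist of the
mixtures $\sum_{j=1}^q\pi_jf_{\theta_j}$ whose locations $\theta_j$ lie in
a bounded set $\Theta$. This class has fewer than $(d+1)q$ parameters. Does
it behave like a set of that dimension near a given mixture $f^\star$? More
precisely, can the Hellinger ball of radius $\varepsilon$ around $f^\star$
be covered by $(C\varepsilon/\delta)^{O(dq)}$ brackets of size $\delta$?
Counting parameters does not settle the question. If $f^\star$ has fewer
than $q$ components, then a nearby mixture may split one of them, or place
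a small weight anywhere in $\Theta$.

Gassiat and van Handel \cite{GvH} showed that the answer is affirmative.
Their proof has three parts. The main one is a local geometry theorem,
which bounds $\|f-f^\star\|_{L^1}$ from below, uniformly in $q$, by local
moments of the mixing measure of $f$. It is proved by contradiction, using
weak limits of matrix-valued measures, analytic continuation, and an
induction on the growth of Laplace transforms. Next, the normalized
functions $(\sqrt{f/f^\star}-1)/h(f,f^\star)$ are bracketed through a chain
of approximations, with separate arguments for small and large Hellinger
distance $h(f,f^\star)$. Finally, the Hellinger ball is sliced into shells.

In this paper we reach the same conclusions directly. The main idea is
already visible in the simplest case.

\begin{example}
Let $d=1$, $f^\star=f_0$ and $f=\int f_\theta\,\nu(d\theta)$ for a
probability measure $\nu$. The Fourier transform $F[f_0]$ has modulus at
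least $1/2$ on some interval $[-\kappa,\kappa]$. For $s$ in this interval,
$$
	\int(1-\cos s\theta)\,\nu(d\theta)
	\le\bigg|\frac{F[f-f^\star](s)}{F[f_0](s)}\bigg|
	\le 2\|f-f^\star\|_{L^1}.
$$
Averaging over $s$ gives
$\int(1\wedge\theta^2)\,\nu(d\theta)\le C\|f-f^\star\|_{L^1}$. The number
of atoms of $\nu$ plays no role.
\end{example}

For general $f^\star$ we multiply such test functions, one for each
component of $f^\star$. This controls the second-order terms in the local
geometry theorem. The other terms lie in a fixed finite-dimensional space,
and the triangle inequality takes care of them. For the entropy bound, we
keep the Taylor remainder in its exact form and treat the direction of each
displacement $\theta_j-\theta_i^\star$ as an additional parameter. The
function $(f/f^\star-1)/t$ is then Lipschitz in $O(dq)$ bounded parameters,
uniformly over all scales $t\ge h(f,f^\star)$. As the scale is free, one
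covering handles both the normalized class and all Hellinger balls. This
last step applies to any class of densities and is given in section
\ref{sec:general}. Mixtures are treated in section \ref{sec:mixtures}. We
use no result of \cite{GvH}. We do make explicit a convexity convention
that is tacit there; see Remark \ref{rem:convex}.

Several ingredients are borrowed. From \cite{GvH} we take the formulation
of the local geometry theorem, the Taylor expansion over a partition of the
parameter space, and the use of frequencies near the origin. Testing a
positive measure against a nonnegative function with prescribed zeros is
classical in moment problems \cite{KS66}. In super-resolution such
functions are called dual certificates, and product constructions can be
found in \cite{MC16}. The closest use for mixtures that we know is
\cite{DGMM}, which builds band-limited certificates on $\R^d$ with a
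bandwidth that is large compared with the inverse separation of the atoms.
Here the bandwidth must be allowed to be arbitrarily small. Separating
scale from direction is in the spirit of the locally conic parametrizations
of \cite{DCG99}, and passing to a star-shaped class is a standard
localization device \cite{BBM05}. For particular kernels there is more
recent work: local bracketing bounds for Gaussian mixtures appear in
\cite{CW26,HM26}, and normalized Gaussian and Poisson mixtures are studied
by moment comparison in \cite{ZV26}. In the generality of \cite{GvH}, we
know of no earlier proof other than the original one.

\section{From densities to their square roots}
\label{sec:general}

Let $\mu$ be Lebesgue measure on $\R^d$ and let $f^\star$ be a positive
probability density. We write $\|\cdot\|_p$ for the norm of
$L^p(f^\star d\mu)$ and $\|\cdot\|_{L^p}$ for that of $L^p(\mu)$. The
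Hellinger distance $h(f,f^\star)=\|\sqrt f-\sqrt{f^\star}\|_{L^2}$ is at
most $\sqrt2$, and the Cauchy--Schwarz inequality gives
$\|f-f^\star\|_{L^1}\le 2h(f,f^\star)$. For a class of functions
$\mathcal{G}$, the bracketing number $N_{[]}(\mathcal{G},\delta)$ is the
least number of sets $[l,u]=\{g:l\le g\le u\}$ with $\|u-l\|_2\le\delta$
needed to cover $\mathcal{G}$.

For a probability density $f$ and a scale $0<t\le2$, put
$$
	g_{f,t}=\frac{f/f^\star-1}{t},\qquad
	e_{f,t}=\frac{\sqrt{f/f^\star}-1}{t}
	=\frac{g_{f,t}}{1+\sqrt{f/f^\star}}.
$$
A Lipschitz parametrization of the first function yields brackets for the
second.

\begin{lemma}
\label{lem:sqrt}
Let $Q$ be a set of pairs $(f,t)$ as above, and let $\xi$ map $Q$ into a
ball of radius $B$ in a normed space $(\R^n,\tnorm{\cdot})$. Suppose that
$U\in L^2(f^\star d\mu)$ satisfies $U\ge1$ and
$$
	g_{f,t}^2\le U,\qquad
	|g_{f,t}-g_{f',t'}|\le U\,\tnorm{\xi(f,t)-\xi(f',t')}
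$$
for all $(f,t),(f',t')\in Q$. Then for $0<\delta\le1$
$$
	N_{[]}(\{e_{f,t}:(f,t)\in Q\},\delta)\le
	\bigg(\frac{108(B+1)\|U\|_2^2}{\delta^2}\bigg)^{n+1}.
$$
\end{lemma}

\begin{proof}
Let $\alpha=\delta^2/(36\|U\|_2^2)\le1$. Consider two pairs in $Q$ with
$|t-t'|+\tnorm{\xi-\xi'}\le\alpha$, where primes refer to the second pair.
The function $z=\sqrt{f/f^\star}$ satisfies $z^2=1+tg$, so
$$
	|z-z'|^2\le|z^2-z'^2|\le 2|g-g'|+|t-t'|\,|g'|\le 2U\alpha.
$$
As $e=g/(1+z)$ and $z,z'\ge0$, it follows that
$$
	|e-e'|\le|g-g'|+|g'|\,|z-z'|
	\le U\alpha+\sqrt{U}\sqrt{2U\alpha}\le 3U\sqrt\alpha.
$$
Thus $e$ lies in the bracket $[e'-3U\sqrt\alpha,\,e'+3U\sqrt\alpha]$, which
has size $\delta$.

The points $(t,\xi(f,t))$ lie in a ball of radius $B+1$ in $\R^{n+1}$ for
the norm $|t|+\tnorm{\xi}$. A maximal $\alpha$-separated subset of these
points is an $\alpha$-net for them. By comparison of volumes, it has at
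most $(1+2(B+1)/\alpha)^{n+1}\le(3(B+1)/\alpha)^{n+1}$ elements.
\end{proof}

\section{The entropy of location mixtures}
\label{sec:mixtures}

\subsection{Setting and main results}

Let $f_0$ be a positive probability density on $\R^d$. Fix
$f^\star=\sum_{i=1}^{q^\star}\pi_i^\star f_{\theta_i^\star}$, where the
weights $\pi_i^\star$ are positive and sum to one and the points
$\theta_i^\star$ are distinct. Let $\Theta\subset\R^d$ contain these points
and have diameter at most $2T$. We consider the classes
\begin{align*}
	\mathcal{M}_q&=\Big\{\textstyle\sum_{j=1}^q\pi_jf_{\theta_j}:
	\pi_j\ge0,~\sum_{j=1}^q\pi_j=1,~\theta_j\in\Theta\Big\},\\
	\mathcal{H}_q(\varepsilon)&=
	\big\{\sqrt{f/f^\star}:f\in\mathcal{M}_q,~
	h(f,f^\star)\le\varepsilon\big\},\\
	\mathcal{D}_q&=\big\{(\sqrt{f/f^\star}-1)/h(f,f^\star):
	f\in\mathcal{M}_q,~f\ne f^\star\big\},\\
	\mathcal{E}_q&=\big\{e_{f,t}:f\in\mathcal{M}_q,~0<t\le2,~
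	h(f,f^\star)\le t\big\}.
\end{align*}
The last class controls the two before it. Indeed,
$\mathcal{D}_q\subseteq\mathcal{E}_q$ and
$\mathcal{H}_q(\varepsilon)\subseteq1+(\varepsilon\wedge2)\mathcal{E}_q$,
so that
\begin{equation}
\label{eq:incl}
	N_{[]}(\mathcal{D}_q,\delta)\le N_{[]}(\mathcal{E}_q,\delta),
	\qquad
	N_{[]}(\mathcal{H}_q(\varepsilon),\delta)\le
	N_{[]}(\mathcal{E}_q,\delta/\varepsilon).
\end{equation}

\begin{aspta}
The density $f_0$ is of class $C^3$, and the functions
$$
	H_k(x)=\sup_{\theta\in\conv\Theta}\,\max_{i_1,\ldots,i_k}\,
	\frac{1}{f^\star(x)}\bigg|
	\frac{\partial^kf_\theta(x)}
	{\partial\theta^{i_1}\cdots\partial\theta^{i_k}}\bigg|
$$
satisfy $H_0,H_1,H_2\in L^4(f^\star d\mu)$ and $H_3\in L^2(f^\star d\mu)$.
\end{aspta}

We abbreviate
$$
	S=H_0+H_1+H_2,\qquad
	M=\|H_0\|_4^4\vee\|H_1\|_4^4\vee\|H_2\|_4^4\vee\|H_3\|_2^2.
$$
As $f^\star\le\max_if_{\theta_i^\star}$, we have $H_0\ge1$, and hence
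$S\ge1$ and $M\ge1$. Below, $c,C,c^\star,C^\star,K^\star$ denote positive
constants that depend only on $d$, $f_0$ and
$\theta_1^\star,\ldots,\theta_{q^\star}^\star$. In particular, they do not
depend on $\Theta$, $q$, $\varepsilon$ or $\delta$. The values of $c$ and
$C$ may change from line to line.

\begin{theorem}
\label{thm:main}
Under Assumption A, there are constants $C^\star,K^\star\ge1$ such that
$$
	N_{[]}(\mathcal{E}_q,\delta)\le
	\bigg(\frac{C^\star(T\vee1)M}{\delta^2}\bigg)^{3(d+1)q}
	\quad\text{for all }q\ge q^\star,~0<\delta\le1,
$$
and $|e|\le K^\star S$ for all $e\in\bigcup_{q\ge1}\mathcal{E}_q$.
\end{theorem}

The proof is given in section \ref{sec:proof}. The main results of Gassiat
and van Handel \cite[Theorems 3.1 and 3.3]{GvH} follow at once.

\begin{cor}
\label{cor:gvh}
Under Assumption A, we have for all $q\ge q^\star$
\begin{align*}
	N_{[]}(\mathcal{D}_q,\delta)&\le
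	\bigg(\frac{C^\star(T\vee1)^{1/3}M}{\delta}\bigg)^{10(d+1)q}
	&&\text{if }0<\delta\le1,\\
	N_{[]}(\mathcal{H}_q(\varepsilon),\delta)&\le
	\bigg(\frac{C^\star(T\vee1)^{1/3}M^{5/4}\,\varepsilon}{\delta}
	\bigg)^{10(d+1)q+1}
	&&\text{if }0<\delta\le\varepsilon.
\end{align*}
Moreover, $\bigcup_q\mathcal{D}_q$ has an envelope $D$ with
$\|D\|_4\le3K^\star(\|H_0\|_4\vee\|H_1\|_4\vee\|H_2\|_4)$.
\end{cor}

\begin{proof}
For $\delta\le1$ we have
$(C^\star(T\vee1)M/\delta^2)^3\le(C^\star(T\vee1)^{1/3}M/\delta)^{10}$.
Now apply Theorem \ref{thm:main} and \eqref{eq:incl}, and take
$D=K^\star S$.
\end{proof}

Note that Theorem \ref{thm:main} actually gives the power $6(d+1)q$ of
$1/\delta$ and of $\varepsilon/\delta$. The additional hypothesis in
\cite{GvH} that $f_0$ and its gradient vanish at infinity is not needed.

\begin{remark}
\label{rem:convex}
For convex $\Theta$, the functions $H_k$ are exactly those of \cite{GvH}.
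In that paper the suprema are written over $\Theta$ and convexity is not
mentioned. However, the proofs use $H_k$ to bound derivatives along
segments between points of $\Theta$ (see Lemmas 3.13 and 3.16 and both
steps of the proof of Theorem 3.1 there). Writing $\conv\Theta$ records
this requirement. It cannot simply be dropped: section \ref{sec:nonconvex}
shows that the envelope bound in \cite[Theorem 3.1]{GvH} can fail if the
suprema run over a nonconvex set only. We make no claim under that reading.
\end{remark}

\subsection{The local geometry through a test function}
\label{sec:geom}

In this subsection we assume only that $f_0\in C^2$ and that its first and
second partial derivatives belong to $L^1(\mu)$. This is implied by
Assumption A, as $\int H_kf^\star d\mu\le\|H_k\|_4$. Let $D_1f_\theta$ and
$D_2f_\theta$ denote the gradient and Hessian of $f_\theta$ in $\theta$. By
the fundamental theorem of calculus and the continuity of translations in
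$L^1(\mu)$, the map $\theta\mapsto f_\theta$ is of class $C^2$ from $\R^d$
to $L^1(\mu)$. For bounded $\varphi$, we may therefore differentiate
$\int\varphi f_\theta\,d\mu$ twice under the integral sign.

Fix disjoint bounded Borel neighborhoods $A_1,\ldots,A_{q^\star}$ of
$\theta_1^\star,\ldots,\theta_{q^\star}^\star$, and let $A_0$ be the
complement of their union in $\R^d$. Constants in this subsection may also
depend on these sets. For $\theta\in A_0$, put $w(\theta)=1$, $u_\theta=0$
and $R_\theta=f_\theta$. For $\theta\in A_i$ with $i\ge1$, put
\begin{gather*}
	w(\theta)=\tfrac12\|\theta-\theta_i^\star\|^2,\qquad
	u_\theta=\frac{\theta-\theta_i^\star}{\|\theta-\theta_i^\star\|}
	\quad(u_{\theta_i^\star}=0),\\
	R_\theta=\int_0^1\big\langle u_\theta,
	D_2f_{\theta_i^\star+r(\theta-\theta_i^\star)}\,u_\theta
	\big\rangle\,2(1-r)\,dr.
\end{gather*}
With this notation, Taylor's formula on $A_i$, $i\ge1$, reads
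\begin{equation}
\label{eq:taylor}
	f_\theta=f_{\theta_i^\star}+
	\langle\theta-\theta_i^\star,D_1f_{\theta_i^\star}\rangle
	+w(\theta)R_\theta.
\end{equation}

Given a finite nonnegative measure $\nu$ on $\R^d$, numbers $\eta_i\in\R$,
vectors $\beta_i\in\R^d$ and positive semidefinite $d\times d$ matrices
$\rho_i$, consider the function
$$
	L=\int f_\theta\,\nu(d\theta)+\sum_{i=1}^{q^\star}\big\{
	\eta_if_{\theta_i^\star}+\langle\beta_i,D_1f_{\theta_i^\star}\rangle
	+\Tr[\rho_iD_2f_{\theta_i^\star}]\big\}.
$$
Set $a_i=\eta_i+\nu(A_i)$ and
$b_i=\beta_i+\int_{A_i}(\theta-\theta_i^\star)\,\nu(d\theta)$. Then
\eqref{eq:taylor} gives
\begin{equation}
\label{eq:decomp}
	L=v_{a,b}+\int w(\theta)R_\theta\,\nu(d\theta)
	+\sum_{i=1}^{q^\star}\Tr[\rho_iD_2f_{\theta_i^\star}],
\end{equation}
where $v_{a,b}=\sum_{i=1}^{q^\star}\{a_if_{\theta_i^\star}+
\langle b_i,D_1f_{\theta_i^\star}\rangle\}$. We measure the coefficients in
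\eqref{eq:decomp} by
$$
	N_1=\sum_{i=1}^{q^\star}\{|a_i|+\|b_i\|\},\qquad
	N_2=\int w\,d\nu+\sum_{i=1}^{q^\star}\Tr[\rho_i].
$$

The following is the local geometry theorem \cite[Theorem 3.10]{GvH}; in
the notation used there, $\nu=\sum_i\tau_i\nu_i$, $L=\ell f^\star$ and
$N=N_1+N_2$. We will need only the case $\beta_i=0$, $\rho_i=0$, but the
general case is no harder.

\begin{theorem}
\label{thm:geom}
There is a constant $c^\star>0$ such that
$\|L\|_{L^1}\ge c^\star(N_1+N_2)$ for all $\nu,\eta,\beta,\rho$ as above.
\end{theorem}

The proof rests on the following construction.

\begin{lemma}
\label{lem:test}
There is a bounded measurable $\varphi:\R^d\to\R$ such that the function
$p(\theta)=\int\varphi f_\theta\,d\mu$ vanishes at
$\theta_1^\star,\ldots,\theta_{q^\star}^\star$ and satisfies $p\ge w$ on
$\R^d$.
\end{lemma}

\begin{proof}
The Fourier transform $F[f_0](s)=\int\ee^{\ii\langle x,s\rangle}f_0(x)\,dx$
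is continuous and equals $1$ at the origin. Choose $\kappa>0$ so that
$|F[f_0]|\ge1/2$ on $[-q^\star\kappa,q^\star\kappa]^d$. Let $\lambda$ be
the uniform distribution on $[-\kappa,\kappa]^d$, and put
$$
	\psi(\theta)=\int\ee^{\ii\langle\theta,s\rangle}\lambda(ds)
	=\prod_{k=1}^d\frac{\sin\kappa\theta^k}{\kappa\theta^k},
	\qquad
	p_0(\theta)=\prod_{i=1}^{q^\star}
	\big(1-\psi(\theta-\theta_i^\star)\big).
$$
Clearly $p_0(\theta_i^\star)=0$. We have
$1-\psi(\theta)\ge c(1\wedge\|\theta\|^2)$, because $1-\psi$ is continuous,
is positive away from the origin, tends to $1$ at infinity, and equals
$\kappa^2\|\theta\|^2/6+O(\|\theta\|^4)$ near the origin. The $i$th factor
of $p_0$ is therefore at least $cw$ on the bounded set $A_i$, and at least
$c$ outside $A_i$. Hence $p_0\ge c_0w$ on $\R^d$ for some $c_0>0$.

The $i$th factor of $p_0$ is the Fourier transform of the complex measure
$\sigma_i=\delta_0-\ee^{-\ii\langle\theta_i^\star,\,\cdot\,\rangle}\lambda$.
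Thus $p_0$ is the Fourier transform of
$\sigma=\sigma_1*\cdots*\sigma_{q^\star}$, which is supported in
$[-q^\star\kappa,q^\star\kappa]^d$ and has total variation at most
$2^{q^\star}$. Consequently
$$
	\varphi(x)=\frac1{c_0}\,\mathrm{Re}\int
	\frac{\ee^{\ii\langle x,s\rangle}}{F[f_0](s)}\,\sigma(ds)
$$
is bounded. As
$F[f_\theta](s)=\ee^{\ii\langle\theta,s\rangle}F[f_0](s)$, Fubini's theorem
gives $p=p_0/c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Let $\varphi$ and $p$ be as in Lemma \ref{lem:test}. We have
$p(\theta_i^\star)=0$ and
$p(\theta)\ge\frac12\|\theta-\theta_i^\star\|^2$ near $\theta_i^\star$, so
$\nabla p(\theta_i^\star)=0$ and $\nabla^2p(\theta_i^\star)\ge I$.
Therefore
$$
	N_2\le\int p\,d\nu+
	\sum_{i=1}^{q^\star}\Tr[\rho_i\nabla^2p(\theta_i^\star)]
	=\int\varphi L\,d\mu\le C\|L\|_{L^1}.
$$
By translation invariance of $\mu$, we have $\|R_\theta\|_{L^1}\le C$ for
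all $\theta\in\R^d$, and
$\|\Tr[\rho_iD_2f_{\theta_i^\star}]\|_{L^1}\le C\Tr[\rho_i]$. So
\eqref{eq:decomp} yields
$$
	\|v_{a,b}\|_{L^1}\le\|L\|_{L^1}+CN_2\le C\|L\|_{L^1}.
$$

It remains to show that $N_1\le C\|v_{a,b}\|_{L^1}$. As all norms on
$\R^{(d+1)q^\star}$ are equivalent, it suffices to check that the linear
map $(a,b)\mapsto v_{a,b}$ is injective. Now
$$
	F[v_{a,b}](s)=F[f_0](s)\sum_{i=1}^{q^\star}
	(a_i+\ii\langle b_i,s\rangle)\,
	\ee^{\ii\langle\theta_i^\star,s\rangle}.
$$
If $v_{a,b}=0$, then the sum vanishes near the origin and, being analytic,
everywhere. The sum is the Fourier transform of the distribution
$\sum_i\{a_i\delta_{\theta_i^\star}-
\langle b_i,\nabla\delta_{\theta_i^\star}\rangle\}$, which must then be
zero. As the $\theta_i^\star$ are distinct, $a=0$ and $b=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Take for $A_1,\ldots,A_{q^\star}$ disjoint balls centered at the points
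$\theta_i^\star$, chosen independently of $\Theta$. We first record two
pointwise bounds. If $\theta,\theta'\in\Theta$ lie in the same set $A_i$,
$0\le i\le q^\star$, then
\begin{equation}
\label{eq:rem}
	\frac{|R_\theta|}{f^\star}\le dS,\qquad
	\frac{|R_\theta-R_{\theta'}|}{f^\star}\le
	C(S+H_3)\big\{\|\theta-\theta'\|+\|u_\theta-u_{\theta'}\|\big\}.
\end{equation}
The first bound is immediate from the definitions. For $i=0$, the second is
the mean value theorem. For $i\ge1$, consider the inner product in the
definition of $R_\theta$. Replacing $u_\theta$ by $u_{\theta'}$ changes it
by at most $2dH_2f^\star\|u_\theta-u_{\theta'}\|$. Then replacing $\theta$
by $\theta'$ in the Hessian changes it by at most
$d^{3/2}H_3f^\star\|\theta-\theta'\|$.

\textbf{Step 1} (\emph{the envelope}).
Let $f\in\mathcal{M}_q$ and $0<t\le2$ with $h(f,f^\star)\le t$, and fix a
representation $f=\sum_{j=1}^q\pi_jf_{\theta_j}$. The function
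$L=(f-f^\star)/t$ has the form considered in section \ref{sec:geom}, with
$\nu=t^{-1}\sum_j\pi_j\delta_{\theta_j}$, $\eta_i=-\pi_i^\star/t$,
$\beta_i=0$ and $\rho_i=0$. Moreover $\|L\|_{L^1}\le2$. Writing
$\gamma_j=\pi_jw(\theta_j)/t$, we obtain from \eqref{eq:decomp} and
Theorem \ref{thm:geom}
\begin{equation}
\label{eq:param}
	g_{f,t}=\frac{v_{a,b}}{f^\star}+
	\sum_{j=1}^q\gamma_j\frac{R_{\theta_j}}{f^\star},
	\qquad
	\sum_{i=1}^{q^\star}\{|a_i|+\|b_i\|\}+\sum_{j=1}^q|\gamma_j|
	\le\frac{2}{c^\star}.
\end{equation}
Hence $|e_{f,t}|\le|g_{f,t}|\le(2d/c^\star)S$, which is the second
assertion of the theorem.

\textbf{Step 2} (\emph{the brackets}).
Divide the pairs $(f,t)$ of Step 1 into at most $(q^\star+1)^q$ classes,
according to which of the sets $A_0,\ldots,A_{q^\star}$ contains each
$\theta_j$. Define
$$
	\xi(f,t)=\big(a,b,\gamma,(\theta_j)_{j\le q},
	(u_{\theta_j})_{j\le q}\big)\in\R^n,\qquad
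	n=(d+1)q^\star+(2d+1)q,
$$
and equip $\R^n$ with the norm
$$
	\tnorm{(a,b,\gamma,\theta,u)}=
	\sum_{i=1}^{q^\star}\{|a_i|+\|b_i\|\}+\sum_{j=1}^q|\gamma_j|
	+\max_{j\le q}\|\theta_j\|+\max_{j\le q}\|u_j\|.
$$
By \eqref{eq:param} and $\|\theta_j-\theta_1^\star\|\le2T$, the points
$\xi(f,t)$ lie in a ball of radius $B=2/c^\star+2T+1$. For two pairs in the
same class, \eqref{eq:rem} and \eqref{eq:param} give
\begin{align*}
	|g_{f,t}-g_{f',t'}|&\le
	\frac{|v_{a-a',b-b'}|}{f^\star}
	+\sum_{j=1}^q|\gamma_j-\gamma_j'|\frac{|R_{\theta_j}|}{f^\star}
	+\frac{2}{c^\star}\max_{j\le q}
	\frac{|R_{\theta_j}-R_{\theta_j'}|}{f^\star}\\
	&\le C(S+H_3)\,\tnorm{\xi(f,t)-\xi(f',t')}.
\end{align*}
As $S\ge1$, Lemma \ref{lem:sqrt} applies to each class with $U=C(S^2+H_3)$,
and $\|U\|_2^2\le CM$. Summing over the classes, we find for
$0<\delta\le1$
$$
	N_{[]}(\mathcal{E}_q,\delta)\le(q^\star+1)^q
	\bigg(\frac{C(T\vee1)M}{\delta^2}\bigg)^{n+1},
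$$
where we may take $C\ge1$. If $q\ge q^\star$, then $n+1\le3(d+1)q$, and the
theorem follows with $C^\star=(q^\star+1)C$. \qed

\subsection{Nonconvex parameter sets}
\label{sec:nonconvex}

The following example justifies Remark \ref{rem:convex}. It plays no part
in the proofs above.

\begin{example}
Let $d=1$ and $t_n=\ee^{-n^2}$. Let $\chi:\R\to[0,1]$ be smooth, supported
in $(-\frac13,\frac13)$ and equal to $1$ on $[-\frac14,\frac14]$. Take
$f^\star=f_0$ proportional to $\ee^{-V}$, where
$$
	V(x)=\sqrt{1+x^2}+\sum_{n\ge1}10n^2\,
	\chi\bigg(\frac{x-30n^2}{t_n}\bigg).
$$
On $I_n=\{x:|x-30n^2|\le t_n/3\}$ we have
$ct_n^{40}\le f_0\le Ct_n^{30}$, and $f_0\le Ct_n^{40}$ on a subinterval of
length $t_n/2$. For $k\le3$, the ratio $|f_0^{(k)}|/f_0$ is at most
$C(n^2/t_n)^3$ on $I_n$ and at most $C$ outside these intervals. So $f_0$
and $f_0'$ vanish at infinity, and $\int|f_0^{(k)}|^4f_0^{-3}d\mu<\infty$.

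Let $\Theta=\{0,\theta\}$ with $\theta=t_m$, and put
$W=\bigcup_{n\ge m}I_n$. The constants below do not depend on $m$. Outside
$W$ we have $f_\theta\le Cf_0$. Indeed, for $x\notin W$, the $n$th term of
the series can contribute positively to $V(x)-V(x-\theta)$ only if
$x\in I_n$ and $n<m$, and it then contributes at most $Cn^2t_m/t_n\le C$.
If instead $x\in I_n$ with $n\ge m$, then $x-\theta$ lies in none of the
intervals, so $f_\theta(x)\ge ct_n^{30}$ and
$|f_\theta^{(k)}(x)|\le Ct_n^{30}$. Hence, for $k\le3$,
$$
	\int\frac{|f_\theta^{(k)}|^4}{f_0^3}\,d\mu\le
	C\int\frac{|f_\theta^{(k)}|^4}{f_\theta^3}\,d\mu
	+C\sum_{n\ge m}t_n\le C.
$$
If the suprema defining $H_k$ ran over $\Theta$ only, we would thus have
$\|H_k\|_4\le C$ for all $k\le3$ and all $m$.

On the other hand, let $g=f_\theta/f_0-1$. For large $m$, the interval
$I_m$ alone gives $\|g\|_4^4\ge ct_m$, while
$$
	\|g\|_2^2\le C\|f_\theta-f_0\|_{L^1}+C\sum_{n\ge m}t_n^{21}
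	\le Ct_m.
$$
As $\pi\downarrow0$, the element of $\mathcal{D}_2$ associated with
$(1-\pi)f_0+\pi f_\theta$ tends pointwise to $g/\|g\|_2$, by dominated
convergence. Every envelope $D$ of $\mathcal{D}_2$ therefore satisfies
$\|D\|_4\ge ct_m^{-1/4}$, which is unbounded in $m$. So $\|D\|_4$ cannot be
bounded by a multiple of $\|H_0\|_4\vee\|H_1\|_4\vee\|H_2\|_4$ with a
constant independent of $\Theta$.
\end{example}

\end{document}
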